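\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title{\large\bfseries SHARP VOLUME ESTIMATE AND RECTIFIABILITY OF SINGULAR SETS\\ OF ONE-PHASE FREE BOUNDARY PROBLEMS IN LIMIT SPACES\\ WITH INTERMEDIATE CURVATURE BOUNDS}
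\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellati and Wang estimated the singular strata of the one-phase problem on noncollapsed Ricci limit spaces. Their estimate loses an arbitrarily small power of the radius and applies to limits of minimizers on smooth manifolds. No bounded monotone quantity was available, and the homogeneity of blow-ups and the finer structure of the strata were left open.

We settle these questions under an arbitrarily small strengthening of the Ricci bound, namely a lower bound on $\Ric(v,v)-\vartheta\sec(v,w)$ for some $\vartheta>0$. This covers lower bounds on the sectional curvature and on every intermediate Ricci curvature. For every minimizer on a noncollapsed limit of such manifolds, we find a bounded monotone Weiss quantity and show that all blow-ups are homogeneous. We prove the sharp bound $\Vol(T_r(\cS^k_{\eps,r}))\le Cr^{n-k}$ and the $k$-rectifiability of every stratum $\cS^k$. In particular, the free boundary is a H\"older manifold outside a closed rectifiable set of locally finite $(n-3)$-dimensional measure. The proof uses no coordinate charts: an entropy inequality for Gaussian smoothings of measures takes the place of the Reifenberg theorem. We also show, under the Ricci bound alone, that every minimizer is locally a limit of minimizers on the approximating manifolds.
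\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,d,\cH^n)$ be a metric measure space and $\Omega\subset X$ a bounded domain. The one-phase problem concerns the nonnegative functions $u$ that minimize
\begin{equation}\label{eq:E}
E_Q(v)=\int_\Omega |\nabla v|^2+Q^2 1_{v>0}\,d\cH^n
\end{equation}
for their own boundary values, where $Q>0$ is H\"older continuous. We write $\Gamma=\partial\{u>0\}\cap\Omega$ for the free boundary.

In $\R^n$, Alt and Caffarelli \cite{AC81} proved that $u$ is locally Lipschitz and that $\Gamma$ is regular outside an $\cH^{n-1}$-null set. Weiss \cite{Wei99} found a monotonicity formula, which makes every blow-up homogeneous and bounds the dimension of the singular set. Edelen and Engelstein \cite{EE19} then applied the method of Naber and Valtorta \cite{NV17} to obtain sharp volume estimates and rectifiability for all singular strata.

Chan, Zhang and Zhu \cite{CZZ22} carried the basic theory to noncollapsed $\mathsf{RCD}$ spaces and proved that the singular set has Hausdorff dimension at most $n-3$. Wang \cite{Wan26} improved this to $n-5$ under two-sided Ricci bounds. In these works the Weiss formula is available only when the ambient space is a cone; the situation for perimeter minimizers is similar \cite{FMS25}. Bellati and Wang \cite{BW26} constructed a truncated Weiss quantity on manifolds with a lower Ricci bound. With the covering argument of \cite{CN13}, it gives
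\[
\Vol(T_r(\cS^k_{\eps,r})\cap B_1)\le C_\eta r^{n-k-\eta}\qquad\text{for every }\eta>0,
\]
for minimizers that are limits of minimizers on the approximating manifolds. Their quantity may diverge as the truncation scale tends to zero. It therefore does not show that all blow-ups are homogeneous, and it gives neither finite measure nor rectifiability of the strata.

This article proves all of these properties, for all minimizers, under any strict convex strengthening of the Ricci bound (Remark \ref{rem:convex}). We do not decide them under the Ricci bound alone. The only statement proved here in that generality is Proposition \ref{prop:limit}.

\subsection{Curvature Condition and Singular Strata}

Fix $n\ge3$ and $\vartheta\in(0,1]$. We consider complete $n$-manifolds such that
\begin{equation}\label{eq:curv}
\Ric(v,v)-\vartheta\sec(v,w)\ge-(n-1-\vartheta)\qquad\text{for all orthonormal }v,w.
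\end{equation}
Averaging over $w$ gives $\Ric\ge-(n-1)$, which is the case $\vartheta=0$. The case $\vartheta=1$ is the bound $\Ric_{n-2}\ge-(n-2)$. It follows from $\Ric_j\ge-j$ for any $j\le n-2$, and in particular from $\sec\ge-1$. For these intermediate Ricci curvatures see \cite{Wu87,She93}, and \cite{RZ26} for recent work on their local topology.

\begin{remark}\label{rem:convex}
Let $\mathcal K$ be a closed convex $O(n-1)$-invariant cone of symmetric matrices with $I\in\mathcal K\subsetneq\{\tr\ge0\}$. Suppose that $R(\cdot,v)v+I\in\mathcal K$ on $v^\perp$ for all unit vectors $v$. Then \eqref{eq:curv} holds for some $\vartheta>0$. Indeed, the conjugates of a nonzero traceless matrix generate all traceless matrices as a convex cone, so $\mathcal K$ contains no such matrix. By compactness, $\tr\ge\vartheta|\cdot|$ on $\mathcal K$. Among conditions of this form, the Ricci bound is thus the only one that we do not cover.
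\end{remark}

Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $(X,p)$ is a pointed Gromov--Hausdorff limit of complete $n$-manifolds $(M_i,p_i)$ that satisfy \eqref{eq:curv} and $\Vol B_1(p_i)\ge\mathrm v>0$.
\item[(H2)] $u$ minimizes $E_Q$ on $\Omega\supset B_8(p)$, and $p\in\Gamma$. On $B_8(p)$, the function $u$ is $L$-Lipschitz, $\Lambda^{-1}\le Q\le\Lambda$ and $[Q]_\alpha\le\Lambda$, where $\alpha\in(0,1)$.
\end{itemize}
Every minimizer is locally Lipschitz \cite{CZZ22}, so (H2) is only a normalization. The constants $C,c$ depend on $n,\vartheta,\mathrm v,L,\Lambda,\alpha$. Further dependence is indicated.

We use the strata of \cite{BW26}.

\begin{definition}
Let $x\in\Gamma$. The ball $B_s(x)$ is \emph{$(k,\eps)$-symmetric} if there are a noncollapsed $\mathsf{RCD}(0,n)$ cone $\R^k\times C(Z)$, a Borel pointed $\eps s$-Gromov--Hausdorff approximation $\Phi$ from its vertex ball $B_s$ to $B_s(x)$, and a one-homogeneous $\R^k$-invariant function $\tilde u$ with $s^{-n-2}\int_{B_s}|u\circ\Phi-\tilde u|^2<\eps$. It is \emph{$k$-symmetric} if $\Phi$ can be taken to be an isometry with $u\circ\Phi=\tilde u$.

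The stratum $\cS^k_{\eps,r}$ consists of the $x\in\Gamma\cap B_3(p)$ such that no $B_s(x)$ with $r\le s\le1$ is $(k+1,\eps)$-symmetric. We put $\cS^k_\eps=\bigcap_r\cS^k_{\eps,r}$ and $\cS^k=\bigcup_\eps\cS^k_\eps$.
\end{definition}

By \cite[Proposition 3.3]{BW26}, $\cS^k$ is the set of points at which no blow-up is $(k+1)$-symmetric.

\subsection{Bounded Weiss Quantity}

For $x\in\Gamma$ write $d_x=d(x,\cdot)$, $V_x=\nabla d_x^2/2$ and $\psi_x=V_x\cdot\nabla u-u$. With $\phi=(1-d_x^2/r^2)_+$, define
\[
W_x(r)=r^{-n}\int\big(|\nabla u|^2+Q(x)^21_{u>0}\big)\phi^2\,d\cH^n-4r^{-n-2}\int u^2\phi\,d\cH^n .
\]

\begin{theorem}[Bounded Weiss Quantity]\label{thm:weiss}
Assume (H1) and (H2). There are constants $C_0,C_1$ such that, for every $x\in\Gamma\cap B_3(p)$, the functions
\[
\cV_x(r)=C_0r^\alpha-r^{-n}\cH^n(B_r(x)),\qquad \Theta_x(r)=W_x(r)+C_1\cV_x(r)
\]
are nondecreasing on $(0,1]$ and bounded by $C$. For $0<r_1<r_2\le1$,
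\begin{equation}\label{eq:mono}
\Theta_x(r_2)-\Theta_x(r_1)\ge \cV_x(r_2)-\cV_x(r_1)+\int_{r_1}^{r_2}\int_{B_{r/2}(x)}\psi_x^2\,d\cH^n\frac{dr}{r^{n+3}} .
\end{equation}
Every blow-up of $u$ at $x$ is one-homogeneous, and $\lim_{r\to0}r^{-n}\cH^n(\{u>0\}\cap B_r(x))$ exists.
\end{theorem}

The error in the Weiss formula is linear in the deviation of $\Hess(d_x^2/2)$ from the metric. In \cite{BW26} the analogous deviation is only square summable over scales. Under \eqref{eq:curv} it is dominated by its trace, so the Bishop--Gromov inequality makes it summable.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Assume (H1) and (H2), and let $0\le k\le n-2$ and $\eps\in(0,1)$.
\begin{enumerate}
\item For all $r\in(0,1)$,
\[
\cH^n\big(T_r(\cS^k_{\eps,r})\cap B_1(p)\big)\le C_\eps r^{n-k},\qquad
\cH^{n-1}\big(\Gamma\cap T_r(\cS^k_{\eps,r})\cap B_1(p)\big)\le C_\eps r^{n-1-k},
\]
where $T_r$ denotes the $r$-neighborhood. Moreover $\cH^k(\cS^k_\eps\cap B_2(p)\cap B_s(y))\le C_\eps s^k$ for every ball $B_s(y)$.
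\item $\cS^k\cap B_1(p)$ is countably $k$-rectifiable. At $\cH^k$-almost every point of this set, every blow-up is $k$-symmetric.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sing}
The singular set of $\Gamma$ in $B_1(p)$ is countably $(n-3)$-rectifiable. There is a relatively closed, countably $(n-3)$-rectifiable set $\tilde\cS\subset\Gamma\cap B_1(p)$ with
\[
\cH^n(T_r(\tilde\cS))\le Cr^3\quad(0<r<1),\qquad \cH^{n-3}(\tilde\cS)\le C,
\]
such that $\Gamma\cap B_1(p)\setminus\tilde\cS$ is locally bi-H\"older homeomorphic to $\R^{n-1}$.
\end{corollary}

The exponent in Theorem \ref{thm:main} is attained for $k=n-3$ by $u=t^+$ on $\R_t\times\R^{n-3}\times Y$, where $Y$ is a doubled triangle \cite[Example 1.8]{CZZ22}. This space is a limit of manifolds with $\sec\ge0$.

The next statement answers a question raised in \cite[Section 2.4]{BW26}. It extends the results of that paper to all minimizers.

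\begin{proposition}\label{prop:limit}
Assume (H1) with $\vartheta=0$, and (H2). There are coefficients $Q_i\to Q$, with the same bounds as $Q$, and minimizers $u_i$ of $E_{Q_i}$ on $B_6(p_i)\subset M_i$ that are $C$-Lipschitz on $B_5(p_i)$ and converge uniformly there to $u$.
\end{proposition}

Monotonicity alone does not give Theorem \ref{thm:main}. The Reifenberg theorems used in \cite{NV17,EE19} need an ambient linear structure. Their intrinsic substitute in \cite{CJN21} works on regions where the space itself has exactly $k$ symmetries. Here the space may be close to splitting many more directions than $u$ respects.

We argue instead with entropy. Given a measure $\mu$ on a stratum, we observe a $\mu$-random point through Gaussian noise of size $r$. The information gained per unit of $\log(1/r)$ is the trace of a conditional covariance $\sigma$. If $\sigma$ has rank at most $k$, a second identity shows that this rate is at most $k$ on average. The failure of the rank condition is controlled linearly by the drop of $\Theta$. This bounds the mass of $\mu$. The deficit in the same inequality shows that the stratum has no holes at almost all scales, and rectifiability follows from a theorem of Bate \cite{Bat22}.

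In $\R^n$ the two identities are known in information theory. They underlie the relation between mutual information and estimation error \cite{GSV05} and the concavity of entropy power \cite{Cos85}; see \cite{WV11} for their connection with dimension. We are not aware of an earlier use of them to estimate singular sets. The induction on the density in Section \ref{sec:vol} follows \cite{NV17}, and stopping at low density is a device familiar from \cite{DS93}.

\subsection{Structure of Article}

Section \ref{sec:prelim} lists the quoted results and proves Proposition \ref{prop:limit}. Section \ref{sec:weiss} proves Theorem \ref{thm:weiss} and a sharp form of cone splitting. Section \ref{sec:entropy} contains the entropy inequality. Section \ref{sec:vol} derives Theorem \ref{thm:main} and Corollary \ref{cor:sing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quoted Results}

All spaces below are noncollapsed Ricci limit spaces with the measure $\cH^n$. Volumes of balls converge under Gromov--Hausdorff convergence \cite{CC97}, and $cr^n\le\cH^n(B_r(x))\le Cr^n$ for $x\in B_8(p)$ and $r\le1$.

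\medskip\noindent\textbf{(F1) Minimizers} \cite[Theorems 1.4, 1.6]{CZZ22}, \cite[Lemmas 4.9, 4.11]{BW26}. A minimizer is locally Lipschitz, subharmonic, and harmonic where it is positive. It satisfies $\cH^{n-1}(\Gamma\cap B_r(x))\le Cr^{n-1}$. On a smooth manifold, for $x\in\Gamma$ and smooth vector fields $Y$ with compact support,
\begin{equation}\label{eq:inner}
\Big|\int\big(|\nabla u|^2+Q(x)^21_{u>0}\big)\dv Y-2\nabla Y(\nabla u,\nabla u)\Big|\le\int_\Gamma|Q^2-Q(x)^2|\,|Y|\,d\cH^{n-1}.
\end{equation}

\noindent\textbf{(F2) Compactness} \cite[Theorem 7.1]{CZZ22}. Along converging spaces with uniformly converging coefficients, bounded and uniformly Lipschitz minimizers subconverge to a minimizer, locally uniformly and strongly in $W^{1,2}_{\rm loc}$. The free boundaries and the volumes of the positivity sets converge. Distance functions from converging points, and harmonic functions that are bounded in $W^{1,2}$, subconverge in the same two senses, and inner products of the gradients converge \cite{Hon11,AH18}. In particular $W_x$, $\psi_x$ and $V_x\cdot V_y$ converge.

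\medskip\noindent\textbf{(F3) Stability} \cite[Proposition 3.3 and its proof]{BW26}. In the setting of (F2), let $B_{s_i}(x_i)\to B_s(x)$ with $s>0$. If $B_s(x)$ is $(k,\eps)$-symmetric, then $B_{s_i}(x_i)$ is $(k,2\eps)$-symmetric for large $i$. If all the $B_{s_i}(x_i)$ are $(k,\eps)$-symmetric, then $B_s(x)$ is $(k,2\eps)$-symmetric.

\medskip\noindent\textbf{(F4) Cones and splitting.} Let $Y$ be a noncollapsed $\mathsf{RCD}(0,n)$ space. If $t^{-n}\cH^n(B_t(y))$ takes the same value at $t$ and $2t$, then $B_t(y)$ is isometric to a vertex ball in a cone \cite{CC96,DPG16}. Entire harmonic functions $h_1,\dots,h_j$ with $\nabla h_a\cdot\nabla h_b=\delta_{ab}$ are the coordinates of an $\R^j$-factor of $Y$ \cite[Lemma 1.21]{ABS19}.

Let $v$ be a Lipschitz function on $Y$. Call $y$ a \emph{vertex} if $Y$ is a cone at $y$ and $v$ is one-homogeneous about $y$. If a vertex exists, then $Y=\R^j\times C(Z)$ for some $j\ge0$, the function $v$ is $\R^j$-invariant, and the set of vertices is $\R^j\times\{z_*\}$ (\cite{CN13}, \cite[Lemma 5.3]{BW26}). We call this set the \emph{spine}.

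\medskip\noindent\textbf{(F5) Rectifiability} \cite[Theorem 1.1]{Bat22}. Let $K$ be a compact metric space with $\cH^k(K)<\infty$, where $k\ge1$. Suppose that, for $\cH^k$-almost every $x$, one has $\liminf_{t\to0}t^{-k}\cH^k(\bar B_t(x))>0$, and the balls $\bar B_t(x)\subset K$ rescaled by $1/t$ converge in the Gromov--Hausdorff sense to the unit ball of $\R^k$. Then $K$ is countably $k$-rectifiable.

\subsection{Limit Solutions}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The set $B_7(p)\setminus\bar B_6(p)$ is nonempty. Otherwise $\Omega=X$, and then $u\equiv0$.

\emph{Step 1: uniqueness.} Let $v$ be a minimizer on $B_7(p)$ that equals $u$ outside $\bar B_6(p)$. We claim that $v=u$. Put $\overline w=\max\{u,v\}$ and $\underline w=\min\{u,v\}$. Since $E_Q(\overline w)+E_Q(\underline w)=E_Q(u)+E_Q(v)$, both are minimizers. Let $\mathcal O$ be a component of $\{\overline w>0\}\cap B_7(p)$. As $\overline w$ is harmonic in $\mathcal O$, the maximum principle shows that $\mathcal O\not\subset\bar B_6(p)$. Hence $\overline w-\underline w$ vanishes at some point of $\mathcal O$. It is nonnegative and superharmonic in $\mathcal O$, so it vanishes on $\mathcal O$ by the strong minimum principle. This proves the claim.

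\emph{Step 2: approximation.} Realize the convergence in a common metric space. Extend $Q$ to that space with the same bounds, and let $Q_i$ be the restriction to $M_i$. In this step energies are taken over the whole space.

Let $\tilde u$ be $u$ times a Lipschitz cutoff that is supported in $B_8(p)$ and equals $1$ on $B_7(p)$. By Mosco convergence of the Dirichlet energies \cite{GMS15}, there are $f_i\to\tilde u$ strongly in $W^{1,2}$. We may take $0\le f_i\le 8L$, with support in $B_9(p_i)$. For fixed $\delta>0$ we have $\limsup\int Q_i^21_{f_i>\delta}\le\int Q^21_{\tilde u>0}$. So if $\delta_i\to0$ slowly enough, the functions $g_i=(f_i-\delta_i)_+$ converge to $\tilde u$ in $L^2$ and satisfy $\limsup E_{Q_i}(g_i)\le E_Q(\tilde u)$.

Let $u_i$ minimize $E_{Q_i}$ among the $W^{1,2}$ functions equal to $g_i$ almost everywhere outside $B_6(p_i)$. By truncation we may take $0\le u_i\le8L$. A subsequence converges strongly in $L^2$ to a function $v$ that equals $\tilde u$ outside $\bar B_6(p)$. By lower semicontinuity, $E_Q(v)\le E_Q(\tilde u)$. Thus $v$ is a minimizer on $B_7(p)$, and $v=u$ there by Step 1. In particular the whole sequence converges.

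Finally, let $z\in B_5(p_i)$. If $B_{1/8}(z)$ meets the free boundary of $u_i$, then $u_i$ is $C$-Lipschitz near $z$ by \cite[Remark 2.15]{BW26}. Otherwise $u_i$ is bounded and harmonic on this ball, and the Cheng--Yau estimate applies. So the convergence is uniform on $B_5(p_i)$.
\end{proof}

By (F2), every point of $\Gamma\cap B_3(p)$ is a limit of free boundary points of the $u_i$. The \emph{smooth case} below refers to the pairs $(M_i,u_i)$.

\subsection{Dyadic Cubes}\label{sec:cubes}

Let $S\subset B_3(p)$ be compact with $\diam S\le s$. There are nested partitions of $S$ into Borel sets, called \emph{cubes}, whose generation $0$ is $\{S\}$. A cube $D$ of generation $j$ has \emph{size} $\ell(D)=10^{-j}s$ and a center $x_D$ with
\[
S\cap B_{\ell(D)/4}(x_D)\subset D\subset B_{2\ell(D)}(x_D).
\]
This is the construction of \cite{Chr90}. One takes increasing maximal $10^{-j}s$-separated nets, joins each point of a net to a nearest point of the previous net, and assigns each point of $S$ to the first branch converging to it.

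Disjoint cubes have disjoint balls $B_{\ell(D)/8}(x_D)$. So a set of diameter at most $100\ell$ meets at most $C$ cubes of size $\ell$.

\section{Bounded Weiss Formula}\label{sec:weiss}

\subsection{Hessian Comparison}

On a smooth manifold $d_x^2$ is locally semiconcave. Hence $V_x$ has locally bounded variation, and the singular part of $\nabla V_x$ is nonpositive. Define the measures
\[
H_x=\nabla V_x-g\,d\mathrm{vol},\qquad \fa_x=nd_x^2\,d\mathrm{vol}-\tr H_x .
\]

\begin{lemma}\label{lem:hess}
In the smooth case, $|H_x|\le C\fa_x$ on $B_1(x)$. For a suitable $C_0$ and almost every $r\le1$,
\begin{equation}\label{eq:vol}
r\cV_x'(r)\ge r^{-n}\fa_x(B_r(x))+r^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
For the singular parts, the first claim holds because they are nonpositive. Off the cut locus, consider a unit speed geodesic $\gamma$ from $x$, and let $\mathcal U=\Hess d_x$ on $\dot\gamma^\perp$. Take a parallel unit field $w\perp\dot\gamma$, and put $B=I-\vartheta w\otimes w\ge0$ and $y=\tr(B\mathcal U)/\tr B$. By the Cauchy--Schwarz inequality, $\tr(B\mathcal U^2)\ge y^2\tr B$. The Riccati equation and \eqref{eq:curv} then give $y'\le1-y^2$, so $y\le\coth r$ at distance $r$ from $x$.

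Thus $P=(\coth r)I-\mathcal U$ satisfies $\vartheta P(w,w)\le\tr P$ for every unit $w\perp\dot\gamma$. Averaging over $w$ gives $\tr P\ge0$. All eigenvalues of $P$ are at most $\tr P/\vartheta$, and their sum is nonnegative, so $|P|\le C\tr P$. Now $H_x=(r\coth r-1)I-rP$ on $\dot\gamma^\perp$, and $H_x\dot\gamma=0$. Since $0\le r\coth r-1\le r^2/3$, the density of $\fa_x$ is at least $r\tr P+\frac23nr^2$. This proves the first claim.

For almost every $r$ we have $(\dv V_x)(B_r(x))=r\frac{d}{dr}\Vol B_r(x)$. Therefore
\[
-r\frac d{dr}\big(r^{-n}\Vol B_r(x)\big)=-r^{-n}\tr H_x(B_r(x))\ge r^{-n}\fa_x(B_r(x))-Cr^2 ,
\]
which gives \eqref{eq:vol}.
\end{proof}

We will integrate by parts in expressions that are polynomial in finitely many fields $V_x$, with Lipschitz coefficients. To justify this, replace $V_x$ by mollifications $V_x^\delta$. They converge boundedly almost everywhere, and
\[
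\limsup_{\delta\to0}\int f\,|\nabla V_x^\delta-g|\le\int f\,d|H_x|\qquad\text{for } f\in C_c,\ f\ge0.
\]
So one may compute with $\nabla V_x=g+H_x$, provided that the terms containing $H_x$ are estimated in absolute value, using $|V_y|=d_y$.

\subsection{Monotonicity and Rigidity}

\begin{proof}[Proof of \eqref{eq:mono}]
Consider first the smooth case. Drop the index $x$, and write $a\simeq b$ when $|a-b|\le Cr^{-n}\fa_x(B_r(x))+Cr^\alpha$. Put $e=|\nabla u|^2+Q(x)^21_{u>0}$, and write $W=I_1-I_2$ with
\[
I_1=r^{-n}\int e\phi^2,\qquad I_2=4r^{-n-2}\int u^2\phi .
\]
Both are locally Lipschitz in $r$. On $B_r(x)$ we have $\nabla\phi=-2V/r^2$, $r\partial_r\phi=-V\cdot\nabla\phi$ and $u\le Cr$.

Apply \eqref{eq:inner} to $Y=\phi^2V$. By Lemma \ref{lem:hess} and (F1),
\[
rI_1'=-r^{-n}\int e\,(n\phi^2+V\cdot\nabla\phi^2)\simeq-2r^{-n}\int\phi^2|\nabla u|^2+8r^{-n-2}\int\phi\,(V\cdot\nabla u)^2 .
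\]
Since $u\Delta u=0$,
\begin{equation}\label{eq:udu}
\int\phi^2|\nabla u|^2=4r^{-2}\int\phi\,u\,V\cdot\nabla u .
\end{equation}
An integration by parts gives
\[
rI_2'=-4r^{-n-2}\int u^2\big((n+2)\phi+V\cdot\nabla\phi\big)\simeq8r^{-n-2}\int\phi\,(uV\cdot\nabla u-u^2).
\]
Hence $rW'\simeq8r^{-n-2}\int\phi\,\psi^2$. By \eqref{eq:vol}, for $C_1$ large,
\begin{equation}\label{eq:dtheta}
r\Theta_x'\ge r\cV_x'+r^{-n-2}\int_{B_{r/2}(x)}\psi_x^2 .
\end{equation}
This proves \eqref{eq:mono} and the monotonicity of $\cV_x$ and $\Theta_x$ in the smooth case. They pass to $X$ by Proposition \ref{prop:limit} and (F2). Boundedness is clear from the definitions.
\end{proof}

A \emph{rescaled limit} $(Y,v)$ is a limit of $(X_i,d_i/t_i,x_i,u_i/t_i)$ with $t_i\to0$ and $x_i\in\Gamma_i$, where all pairs $(X_i,u_i)$ satisfy our assumptions with the same constants. Then $Y$ is a noncollapsed $\mathsf{RCD}(0,n)$ space and $v$ is a global minimizer with constant coefficient. The rescaled functions $\Theta$ converge to
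\[
\Theta^Y_y(t)=W_y(t)-C_1t^{-n}\cH^n(B_t(y)),
\]
which satisfies \eqref{eq:mono} with $C_0=0$. A blow-up of a rescaled limit is again a rescaled limit, by a diagonal argument.

\begin{lemma}[Rigidity]\label{lem:rigid}
If $\Theta^Y_y(2t)=\Theta^Y_y(t)$, then $B_t(y)$ is a vertex ball in a cone and $v$ is one-homogeneous on it. If $\Theta^Y_y$ is constant, then $y$ is a vertex.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and the Bishop--Gromov inequality, the volume ratio is the same at $t$ and $2t$, and $\psi_y=0$ on $B_t(y)$. So the ball is conical by (F4). The equation $\psi_y=0$ says that $r\partial_rv=v$ along almost every ray.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:weiss}]
The limit $\Theta_x(0^+)$ exists, so $\Theta^Y$ is constant at the base point of any blow-up $(Y,v)$ at $x$. That point is therefore a vertex. By \eqref{eq:udu} and homogeneity,
\[
W_x(0^+)=Q(x)^2\int_{\{v>0\}}(1-d^2)_+^2\,d\cH^n=c(n)Q(x)^2\cH^n(\{v>0\}\cap B_1),
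\]
where $d$ is the distance from the vertex. So the last volume is the same for all blow-ups.
\end{proof}

\subsection{Sharp Cone Splitting}

From now on $k$ and $\eps$ are fixed. For $r\le1/40$ put $\cE_x(r)=\Theta_x(40r)-\Theta_x(20r)$. In the smooth case, \eqref{eq:vol} and \eqref{eq:dtheta} give
\begin{equation}\label{eq:calE}
r^{-n}|H_x|(B_{10r}(x))+r^{-n-2}\int_{B_{10r}(x)}\psi_x^2+r^\alpha\le C\cE_x(r).
\end{equation}
The next lemma plays the role of the $L^2$ best approximation theorem of \cite{NV17} and of the sharp cone splitting theorem of \cite{CJN21}. What matters is that its right side is linear in $\cE$.

\begin{lemma}\label{lem:wedge}
In the smooth case, let $x_0,\dots,x_{k+1}\in\Gamma\cap\bar B_r(x_0)$. Suppose that $B_r(x_0)$ is not $(k+1,\eps)$-symmetric. Then
\[
\int_{B_r(x_0)}\big|(V_{x_1}-V_{x_0})\wedge\dots\wedge(V_{x_{k+1}}-V_{x_0})\big|^2\le C_\eps r^{n+2k+2}\sum_{i=0}^{k+1}\cE_{x_i}(r).
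\]
\end{lemma}

\begin{proof}
Rescale so that $r=1$. Write $B_t=B_t(x_0)$ and $\cE=\sum_i\cE_{x_i}(1)$. For $a\in\R^{k+1}$ put $Y_a=\sum_{i\ge1}a_i(V_{x_i}-V_{x_0})$. For unit $a$, \eqref{eq:calE} and the identity $Y_a\cdot\nabla u=\sum a_i(\psi_{x_i}-\psi_{x_0})$ give
\[
\sup_{B_8}|Y_a|\le C,\qquad |\nabla Y_a|(B_8)\le C\cE,\qquad\int_{B_8}(Y_a\cdot\nabla u)^2\le C\cE .
\]
Let $\lambda^2$ be the least eigenvalue of the quadratic form that sends $a$ to the mean of $|Y_a|^2$ on $B_4$. The wedge product has norm at most $C|Y_a|$ for every unit $a$. So it suffices to prove $\lambda^2\le C_\eps\cE$.

Suppose instead that $\cE/\lambda^2\to0$ along a sequence. Then $\cE\to0$, so the original radii tend to zero by \eqref{eq:calE}. Diagonalize the form and normalize. This produces gradient fields $\hat Y_a=\nabla f_a$, for $1\le a\le k+1$, such that $\hat Y_a\cdot\hat Y_b$ has mean $\delta_{ab}$ on $B_4$ and
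\[
\sup_{B_8}|\hat Y_a|\le C/\lambda,\qquad|\nabla\hat Y_a|(B_8)\le C\cE/\lambda,\qquad\int_{B_8}(\hat Y_a\cdot\nabla u)^2\le C\cE/\lambda^2 .
\]
The total variation of $\hat Y_a\cdot\hat Y_b$ on $B_8$ is at most $C\cE/\lambda^2$. By the Poincar\'e inequality, $\hat Y_a\cdot\hat Y_b-\delta_{ab}\to0$ in $L^1(B_4)$.

Let $h_a$ be the harmonic function on $B_4$ with the boundary values of $f_a$. The maximum principle gives $|f_a-h_a|\le C/\lambda$, and hence
\[
\int_{B_4}|\nabla(f_a-h_a)|^2=-\int_{B_4}(f_a-h_a)\,d(\Delta f_a)\le C\cE/\lambda^2\to0 .
\]
By (F2) we obtain a rescaled limit $(Y,v)$ and harmonic functions on $B_4\subset Y$ with $\nabla h_a\cdot\nabla h_b=\delta_{ab}$ and $\nabla h_a\cdot\nabla v=0$.

Blow up at the center of this ball. By (F4), the tangent cone splits off $\R^{k+1}$, and the blow-up of $v$ is invariant along this factor. Since $\cE\to0$, Lemma \ref{lem:rigid} shows that $(B_1,v)$ is isometric to the unit ball of its blow-up. So $B_1\subset Y$ is $(k+1)$-symmetric, which contradicts (F3).
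\end{proof}

\section{Entropy Inequality}\label{sec:entropy}

\begin{definition}
A point $x\in\Gamma\cap B_3(p)$ is \emph{$\eta$-pinched on $[a,b]\subset(0,1]$} if $\Theta_x(b)-\Theta_x(a)\le\eta$ and no ball $B_t(x)$ with $t\in[a,b]$ is $(k+1,\eps)$-symmetric.

A set $S$ is \emph{$\tau$-full at $(x,t)$} if there is a map $f$ from the closed $t$-ball of $\R^k$ to $S$ with $f(0)=x$ and $\big|d(f(a),f(b))-|a-b|\big|\le\tau t$ for all $a,b$. We write $N^\tau_S(x,t)=1$ if this fails, and $N^\tau_S(x,t)=0$ otherwise.
\end{definition}

\begin{proposition}\label{prop:entropy}
Let $A\ge16$ and $\tau\in(0,1)$. Let $S\subset\Gamma\cap B_3(p)$ be finite with $\diam S\le4s$. Let $r_x\in(0,s]$ be radii with $d(x,y)\ge\max\{r_x,r_y\}$ for distinct $x,y\in S$, and put $\mu=\sum_{x\in S}r_x^k\delta_x$. Suppose that each $x\in S$ is $\eta$-pinched on $[\eta r_x,s/\eta]$ and satisfies
\begin{equation}\label{eq:ahl}
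\mu(B_t(x))\ge A^{-1}t^k\quad(r_x\le t\le s),\qquad\mu(B_t(x))\le At^k\quad(t\ge r_x).
\end{equation}
\begin{enumerate}
\item[(i)] If $\eta\le\eta(A,\eps)$, then $\mu(S)\le(\log A)^Cs^k$, with $C$ independent of $A$.
\item[(ii)] If $\eta\le\eta(A,\eps,\tau)$, then $\displaystyle\sum_{x\in S}r_x^k\int_{r_x}^sN^\tau_S(x,t)\frac{dt}t\le C_{A,\eps,\tau}s^k$.
\end{enumerate}
\end{proposition}

The point of (i) is that it improves the assumed bound $A$ to a power of $\log A$.

It suffices to treat the smooth case. Indeed, move the finitely many points of $S$ to the free boundary of $u_i$ and halve the radii. By (F2) and (F3), for large $i$ the hypotheses hold with $CA$, $2\eta$ and $\eps/2$. The conclusions with $\tau/2$ then imply those for $X$.

We rescale so that $s=1$, keeping the notation $\Theta_x$ for the rescaled function. We assume $\eta\le10^{-4}$, and write $C_A$ for constants that may depend on $A$ and $\eps$.

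\subsection{The Entropy Identity}

Put $m_x=r_x^k$. For $0<r\le1$, define the following functions of $z\in M$:
\[
U_x=\frac{V_x}r,\qquad\gamma_x=r^{-n}e^{-d_x^2/2r^2},\qquad\rho=\sum_xm_x\gamma_x,\qquad\pi_x=\frac{m_x\gamma_x}\rho .
\]
Thus $\pi$ is the conditional law of $x$ given the noisy observation $z$. Write $\langle\cdot\rangle$ for averages with respect to $\pi$, and set
\[
\bar U=\langle U\rangle,\qquad\xi_x=U_x-\bar U,\qquad\sigma=\langle\xi\otimes\xi\rangle,\qquad l_x=\log\pi_x+k\log^+\frac r{r_x}.
\]
Our functional has the density
\[
F=\rho\langle l\rangle+\tfrac12\rho\tr\sigma .
\]
All error terms will be estimated by means of
\[
G_x=|l_x|+\sum_{y\ne x}\pi_y\,\frac{d_x^2+d_y^2}{r^2}.
\]
Note that $\tr\sigma\le\sum_y\pi_y|U_y-U_x|^2\le2G_x$ for every $x$. In particular $|F|\le2\sum m_x\gamma_xG_x$.

\begin{lemma}\label{lem:identity}
There is a vector field $J$ such that, for $r\notin\{r_x\}$,
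\begin{equation}\label{eq:identity}
r\partial_rF+r\dv J=\sum_xm_x\gamma_x\big(k1_{r>r_x}-2\tr\sigma+|\sigma|^2\big)+\mathrm{Err},
\end{equation}
where
\[
|J|\le C\sum_xm_x\gamma_xG_x|U_x|,\qquad|\mathrm{Err}|\le C\sum_xm_x\gamma_xG_x|H_x|.
\]
\end{lemma}

\begin{proof}
We use the rules
\[
r\nabla\gamma_x=-\gamma_xU_x,\qquad r\partial_r\gamma_x=(|U_x|^2-n)\gamma_x,\qquad r\nabla U_x=g+H_x,\qquad r\partial_rU_x=-U_x .
\]
They give $r\partial_r\gamma_x+r\dv(\gamma_xU_x)=\gamma_x\tr H_x$ and $r\nabla l_x=-\xi_x$. Also $\langle r\partial_rl\rangle=k\langle1_{r>r_x}\rangle$, because $\sum\pi_x=1$. With $J_1=\sum m_x\gamma_xl_xU_x$ we obtain
\begin{equation}\label{eq:first}
r\partial_r(\rho\langle l\rangle)+r\dv J_1=\rho\big(k\langle1_{r>r_x}\rangle-\tr\sigma+\langle l\tr H\rangle\big).
\end{equation}

Next put $\omega_{xy}=\rho\pi_x\pi_y$ and $X_{xy}=U_x+U_y-\bar U$. Then $\frac12\rho\tr\sigma=\frac14\sum\omega_{xy}|U_x-U_y|^2$, and
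\begin{gather*}
r\partial_r\log\omega_{xy}=|U_x|^2+|U_y|^2-|\bar U|^2-\tr\sigma-n,\qquad r\nabla\log\omega_{xy}=-X_{xy},\\
r\dv X_{xy}=n+\tr\sigma+\tr(H_x+H_y-\langle H\rangle).
\end{gather*}
Since $|U_x|^2+|U_y|^2-|\bar U|^2-|X_{xy}|^2=-2\xi_x\cdot\xi_y$, it follows that
\[
r\partial_r\omega_{xy}+r\dv(\omega_{xy}X_{xy})=\omega_{xy}\big(-2\xi_x\cdot\xi_y+\tr(H_x+H_y-\langle H\rangle)\big).
\]
Moreover $r\partial_r|U_x-U_y|^2=-2|U_x-U_y|^2$ and $r\nabla(U_x-U_y)=H_x-H_y$. Because $\langle\xi\rangle=0$,
\[
\sum\pi_x\pi_y(\xi_x\cdot\xi_y)|\xi_x-\xi_y|^2=-2|\sigma|^2 .
\]
With $J_2=\frac14\sum\omega_{xy}|U_x-U_y|^2X_{xy}$ we therefore have
\begin{equation}\label{eq:second}
r\partial_r(\tfrac12\rho\tr\sigma)+r\dv J_2=\rho(|\sigma|^2-\tr\sigma)+\mathrm{Err}_2,
\end{equation}
where
\[
|\mathrm{Err}_2|\le C\rho\sum\pi_x\pi_y\pi_w\,(|U_x|^2+|U_y|^2+|U_w|^2)(|H_x|+|H_y|+|H_w|).
\]
This sum runs over the triples whose entries are not all equal. By symmetry it is at most $C\sum_x\pi_x|H_x|\sum_{y\ne x}\pi_y(|U_x|^2+|U_y|^2)$. The field $J_2$ obeys the same bound with $|U|$ in place of $|H|$. Now add \eqref{eq:first} and \eqref{eq:second}.
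\end{proof}

Let $\sigma_1\ge\dots\ge\sigma_n\ge0$ be the eigenvalues of $\sigma$. Let $e_{k+1}(\sigma)$ be their elementary symmetric function of degree $k+1$, and put $\fd=\sum_{i\le k}(1-\sigma_i)^2$. Then
\begin{equation}\label{eq:algebra}
k-2\tr\sigma+|\sigma|^2\ge\fd-2n\sigma_{k+1}\ge\tfrac12\fd-Ce_{k+1}(\sigma).
\end{equation}
Indeed, if $k=0$ or $\sigma_k\ge1/(16n)$, then $\sigma_{k+1}\le Ce_{k+1}(\sigma)$. Otherwise $2n\sigma_{k+1}\le\frac18\le\frac12\fd$.

\subsection{Error Estimates}

Put $\Sigma_a=\sum_ym_ye^{-a|U_y|^2}$ and $\bar r_x=\max\{r,r_x\}$. For every $x\in S$, \eqref{eq:ahl} gives
\begin{equation}\label{eq:Sigma}
A^{-1}\bar r_x^k\,e^{-(|U_x|+1)^2/2}\le\Sigma_{1/2}\le\Sigma_{1/4}\le CA\,\bar r_x^k(1+|U_x|)^k .
\end{equation}
For the lower bound, use the points of $B_r(x)$ if $r\ge r_x$, and the single point $x$ otherwise.

\begin{lemma}\label{lem:G}
If $r\le r_x$ and $d_x\le r_x/4$, then $G_x\le CAe^{-r_x^2/5r^2}$. In all cases,
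\[
G_x\le C_A(1+|U_x|)^3\min\{1,r/r_x\}.
\]
\end{lemma}

\begin{proof}
In the first case, every $y\neq x$ satisfies $|U_y|^2-|U_x|^2\ge d(x,y)^2/2r^2$. Hence
\[
G_x\le C\sum_{y\ne x}\frac{m_y}{m_x}\Big(1+\frac{d(x,y)^2}{r^2}\Big)e^{-d(x,y)^2/4r^2}.
\]
Since $d(x,y)\ge r_x$, summing over dyadic annuli with \eqref{eq:ahl} gives the first bound.

In general, $l_x=\log(\bar r_x^k/\Sigma_{1/2})-|U_x|^2/2$, and Jensen's inequality gives $\langle|U|^2\rangle\le4\log(\Sigma_{1/4}/\Sigma_{1/2})$. So $G_x\le C_A(1+|U_x|^2)$ by \eqref{eq:Sigma}. This proves the second bound when $r\ge r_x$. It also proves it when $r<r_x$ and $d_x>r_x/4$, since then $1\le4|U_x|r/r_x$. The remaining case follows from the first bound.
\end{proof}

Let $R=10^{-3}/\eta$, and fix a point $o\in S$. Let $\chi$ be a cutoff with $0\le\chi\le1$ and $|\nabla\chi|\le1$, equal to $1$ on $B_R(o)$ and supported in $B_{2R}(o)$. On its support, $d_x\le3R$ for all $x\in S$.

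\begin{lemma}\label{lem:errors}
Each of the integrals
\[
\int_0^1\!\!\int\chi\,|\mathrm{Err}|\,\frac{dr}r,\qquad\int_0^1\!\!\int r|\nabla\chi||J|\,\frac{dr}r,\qquad\int_0^1\!\!\int\chi\rho\,e_{k+1}(\sigma)\,\frac{dr}r
\]
is at most $C_A\eta\,\mu(S)$.
\end{lemma}

\begin{proof}
For the first integral, use Lemmas \ref{lem:hess} and \ref{lem:G}, and split into the dyadic annuli about $x$ of radii $t=2^jr$, $j\geq 0$. The Gaussian factor makes the sum over $j$ converge. By \eqref{eq:vol} and \eqref{eq:dtheta}, the integral is at most
\[
C_A\sum_xm_x\int_0^{6R}\min\Big\{1,\frac t{r_x}\Big\}\,\frac{\fa_x(B_t(x))}{t^n}\,\frac{dt}t\le C_A\sum_xm_x\int_0^{6R}\min\Big\{1,\frac t{r_x}\Big\}\,d\Theta_x(t).
\]
The range $t\ge\eta r_x$ contributes at most $\eta$ to the last integral, by pinching. The range $t<\eta r_x$ contributes at most $C\eta$, because $\Theta_x$ is bounded.

In the second integral $d_x\ge R/2$. By Lemma \ref{lem:G}, it is at most $C_A\mu(S)\int_0^1e^{-cR^2/r^2}dr$.

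For the third integral we use the formula
\begin{equation}\label{eq:wilks}
(k+2)!\,e_{k+1}(\sigma)=\sum_{x_0,\dots,x_{k+1}}\pi_{x_0}\cdots\pi_{x_{k+1}}\big|(U_{x_1}-U_{x_0})\wedge\dots\wedge(U_{x_{k+1}}-U_{x_0})\big|^2 .
\end{equation}
To prove it, project to the coordinate $(k+1)$-planes and apply the Cauchy--Binet formula to the vectors $(1,U_x)$.

Only tuples of distinct points contribute. For such a tuple and a point $z$ in the support of $\chi$, let $j\ge0$ be the least integer such that $t=2^jr\ge\max_id_{x_i}(z)$. Then $t\le6R$. The mutual distances in the tuple are at most $2t$, and so $r_{x_i}\le2t$ for all $i$. Apply the lower bound in \eqref{eq:Sigma} at the point of the tuple nearest to $z$. This gives
\[
\rho\prod_i\pi_{x_i}=\frac{\prod_im_{x_i}e^{-|U_{x_i}|^2/2}}{r^n\,\Sigma_{1/2}^{k+1}}\le C_A\,r^{-n-k(k+1)}e^{-4^j/16}\prod_im_{x_i}.
\]
Now integrate in $z$, using Lemma \ref{lem:wedge} at radius $2t\in[r_{x_0},12R]$. In the term containing $\cE_{x_i}$, sum over the other $k+1$ points with \eqref{eq:ahl}, which costs a factor $(CAt^k)^{k+1}$. We obtain
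\[
\int\chi\rho\,e_{k+1}(\sigma)\le C_A\sum_{j\ge0}2^{Cj}e^{-4^j/16}\sum_xm_x\,\cE_x(2^{j+1}r)\,1_{r_x\le2^{j+1}r\le12R}.
\]
Finally, $\int_{r_x}^{12R}\cE_x(t)\,dt/t\le\Theta_x(480R)-\Theta_x(20r_x)\le\eta$.
\end{proof}

\subsection{Proof of the Entropy Inequality}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Multiply \eqref{eq:identity} by $\chi$, and integrate over $M\times(0,1)$ against $d\mathrm{vol}\,dr/r$.

\emph{Step 1: the endpoints.} By Lemma \ref{lem:G}, $\int\chi F\to0$ as $r\to0$. At $r=1$ we have $\Sigma_{1/2}\ge\mu(S)e^{-(|U_x|+4)^2/2}$, so $l_x\le4|U_x|+8-\log\mu(S)$. Also $\tr\sigma\le\langle|U|^2\rangle$. Therefore
\[
\int\chi F(\cdot,1)\le\mu(S)\big(C-\kappa\log\mu(S)\big),\qquad\kappa=\frac1{\mu(S)}\int\chi\rho(\cdot,1)\in[c,C].
\]

\emph{Step 2: the terms with $r<r_x$.} We have $2\tr\sigma-|\sigma|^2\le\min\{n,4G_x\}$. The mass of $\chi\gamma_x$ outside $B_{r_x/4}(x)$ is at most $Ce^{-cr_x^2/r^2}$. By the first bound of Lemma \ref{lem:G},
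\[
\int_0^{r_x}\!\!\int\chi\gamma_x(2\tr\sigma-|\sigma|^2)\frac{dr}r\le C\int_0^{r_x}\min\{1,Ae^{-cr_x^2/r^2}\}\frac{dr}r\le C\log\log A .
\]

\emph{Step 3: conclusion of (i).} For the terms with $r>r_x$ use \eqref{eq:algebra}. Together with Lemma \ref{lem:errors}, this yields
\begin{equation}\label{eq:key}
\kappa\,\mu(S)\log\mu(S)+\frac12\sum_xm_x\int_{r_x}^1\!\int\chi\gamma_x\,\fd\,\frac{dr}r\le\mu(S)\big(C\log\log A+C_A\eta\big).
\end{equation}
If $C_A\eta\le1$, then $\log\mu(S)\le C\log\log A$. This is (i).

\emph{Step 4: conclusion of (ii).} We may assume $k\ge1$. Since $A^{-1}\le\mu(S)\le CA$, the sum in \eqref{eq:key} is at most $C_A$. So it suffices to find $\eta_1=\eta_1(A,\eps,\tau)>0$ such that, if $\eta\le\eta_1$, $x\in S$ and $r_x\le r\le1$, then
\[
N^\tau_S(x,r)=1\quad\Longrightarrow\quad r^{-n}\int_{B_r(x)}\fd(\cdot,r)\ge\eta_1 .
\]
Suppose this fails along a sequence with $\eta_1\to0$. Rescale so that $r=1$, divide $\mu$ by $r^k$, and pass to a rescaled limit $(Y,v)$.

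A point $y\in S$ at bounded distance from $x$ has bounded $r_y$. So every limit of points of $S$ is a vertex, by Lemma \ref{lem:rigid}. By (F3) the spine is $\R^j$ with $j\le k$. The measures converge to a nonzero measure $\mu_\infty$ on $\R^j$ with polynomial growth.

The functions $\tr\sigma^m$ are Gaussian-weighted averages of polynomials in the inner products $V_y\cdot V_{y'}$. By (F2) and \eqref{eq:ahl} they converge strongly on $B_1(x)$, and so does $\fd$. Thus $\fd=0$ on the limit ball.

In $Y=\R^j\times C(Z)$, the fields $V_y-V_{y'}$ are the constant vectors $y'-y\in\R^j$, and $\pi$ depends only on the $\R^j$-coordinate. Hence $\sigma$ is a tensor on the $\R^j$-factor, equal to $I+\Hess\log\varrho$ with $\varrho=\mu_\infty*e^{-|\cdot|^2/2}$. The identity $\fd=0$ forces $j=k$ and $\Hess\log\varrho=0$ on an open set. By analyticity $\log\varrho$ is affine, and by polynomial growth it is constant. Taking Fourier transforms shows that $\mu_\infty$ is a positive multiple of Lebesgue measure on $\R^k$. So every point of $\R^k$ is a limit of points of $S$. Then $S$ is eventually $\tau$-full at $(x,1)$, a contradiction.
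\end{proof}

\section{Volume Estimates and Rectifiability}\label{sec:vol}

\subsection{Packing of Pinched Balls}

We first remove the hypothesis \eqref{eq:ahl} by passing to an extremal configuration.

\begin{proposition}\label{prop:pack}
There are $\eta_0\in(0,1)$ and $C_*\ge1$, depending also on $\eps$, with the following property. Let $\diam S\le s$, and let $B_{r_x}(x)$, $x\in S$, be disjoint balls with $r_x\le s$. Suppose that each $x\in S$ is $\eta_0$-pinched on $[\eta_0r_x,s/\eta_0]$. Then $\sum_xr_x^k\le C_*s^k$.
\end{proposition}

\begin{proof}
We may assume that $S$ is finite. Take cubes on $S$. For each $x$, the cube containing $x$ whose size lies in $[r_x/100,r_x/10)$ is $\{x\}$. Let $\mathcal T$ be the finite tree formed by these cubes and their ancestors. Every $D\in\mathcal T$ satisfies $\ell(D)\ge r_{x_D}/100$. Indeed, if $D$ is an ancestor of the cube of $x$ and $x_D\ne x$, then $r_{x_D}\le d(x,x_D)\le2\ell(D)$.

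For $D\in\mathcal T$, let $m(D)$ be the largest value of $\sum\ell(D')^k$ over the disjoint families in $\mathcal T$ made of $D$ or its descendants. Then $\sum r_x^k\le100^km(S)$. So it suffices to prove that $m(D)\le B\ell(D)^k$ on $\mathcal T$, for a suitable constant $B$.

Suppose not, and let $D_0$ be a cube of the latest generation at which this fails. A cube has at most $C$ children, so $m(D)\le CB\ell(D)^k$ for $D_0$ and all its descendants. Let $\mathcal A$ be a family that attains $m(D_0)$. Give the center of each $D\in\mathcal A$ the new radius $\ell(D)/8$, and put
\[
\mu=\sum_{D\in\mathcal A}(\ell(D)/8)^k\delta_{x_D}.
\]

We check \eqref{eq:ahl} with $s=\ell(D_0)$ and $A=CB$. Let $D\in\mathcal A$ and $t\ge\ell(D)/8$. The atoms in $B_t(x_D)$ come from cubes of size at most $8t$. These lie in at most $C$ cubes of size comparable to $\min\{t,\ell(D_0)\}$ below $D_0$, which gives the upper bound. Next, let $D'$ be a cube between $D$ and $D_0$. The members of $\mathcal A$ below $D'$ have $\sum\ell^k\ge\ell(D')^k$, since otherwise we could replace them by $D'$. This gives the lower bound.

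The pinching hypothesis of Proposition \ref{prop:entropy} holds with $\eta=800\eta_0$. If $\eta_0$ is small in terms of $B$, part (i) gives $8^{-k}B\le(\log CB)^C$. This is false for large $B$.
\end{proof}

\subsection{Proof of Main Theorem: Volume Estimate}

Put $\delta=1/(2\cdot8^kC_*)$. If $k\ge1$, choose $\lambda\in(0,1)$ so that any subset of $\R^{k-1}$ of diameter at most $4$ is covered by fewer than $\delta\lambda^{-k}$ sets of diameter $\lambda/2$. If $k=0$, let $\lambda=1/2$.

\begin{lemma}\label{lem:prop}
There is $\eta\in(0,\min\{\lambda,\eta_0\}/80)$ with the following property. Let $\ell\le\eta$ and $\beta\in\R$. Let $D\subset\cS^k_{\eps,\eta\ell}$ be a set with $\diam D\le4\ell$ on which $\Theta_y(\ell/\eta)\le\beta$. Suppose that
\[
D^+=\{y\in D:\Theta_y(\eta\ell)\ge\beta-\eta\}
\]
cannot be covered by fewer than $\delta\lambda^{-k}$ sets of diameter at most $\lambda\ell$. Then $\Theta_y(\eta_0\ell/80)\ge\beta-\eta_0$ for all $y\in D$.
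\end{lemma}

\begin{proof}
Suppose not, let $\eta\to0$, and rescale so that $\ell=1$. The sets $D^+$ are nonempty, so we may assume that $\beta$ converges to some $\beta_\infty$. In the rescaled limit $(Y,v)$, every limit of points of $D^+$ is a vertex with $\Theta^Y\equiv\beta_\infty$. By the choice of $\lambda$, the spine has dimension at least $k$. By translation invariance, $\Theta^Y\equiv\beta_\infty$ on the whole spine.

Let $y$ be a limit of points at which the conclusion fails. Then $\Theta_y^Y(\eta_0/80)\le\beta_\infty-\eta_0$, so $y$ is not on the spine. Consider a blow-up of $(Y,v)$ at $y$. It is homogeneous by Lemma \ref{lem:rigid}, and invariant along the directions of the spine. The distance $h$ from the spine blows up to the coordinate of one more Euclidean factor. Since $\nabla h\cdot\nabla v=v/h$ and $v(y)=0$, the blow-up is invariant along this factor too. So it is $(k+1)$-symmetric. By (F3), applied twice, balls of a fixed radius about the approximating points are eventually $(k+1,\eps)$-symmetric. This contradicts $D\subset\cS^k_{\eps,\eta\ell}$.
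\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Let $P\subset\cS^k_{\eps,r}\cap B_2(p)$ be $r$-separated, and hence finite. We claim that
\begin{equation}\label{eq:count}
\#(P\cap B_s(y))\le C_\eps(s/r)^k\qquad\text{for all $y$ and all }s\ge r .
\end{equation}
This implies part 1, by taking $P$ maximal and using the bounds $\cH^n(B_{2r})\le Cr^n$ and $\cH^{n-1}(\Gamma\cap B_{2r})\le Cr^{n-1}$.

Let $\eta$ be as in Lemma \ref{lem:prop}. We may assume $r\le\eta$. For $\beta\in\R$, let $\mathcal N(\beta)$ be the least constant such that $\#S\le\mathcal N(\beta)(s/r)^k$ whenever
\[
r\le s\le\eta,\qquad S\subset P,\qquad\diam S\le s,\qquad\Theta_x(s/\eta)\le\beta\ \text{ on }S .
\]
It is finite because $P$ is finite.

Given such $S$ and $s$, take cubes on $S$. Call a cube $D$ \emph{good} if $\ell(D)\ge r/\eta^2$ and the set $D^+$, defined with $\ell=\ell(D)$, cannot be covered by fewer than $\delta\lambda^{-k}$ sets of diameter at most $\lambda\ell(D)$. The maximal cubes that are not good form a partition $\mathcal A$ of $S$.

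Either $\mathcal A=\{S\}$, or every $D\in\mathcal A$ has a good parent. In the second case Lemma \ref{lem:prop}, applied to the parent, shows that $x_D$ is $\eta_0$-pinched on $[\eta_0\ell(D)/8,s/\eta_0]$. By Proposition \ref{prop:pack}, in both cases
\begin{equation}\label{eq:content}
\sum_{D\in\mathcal A}\ell(D)^k\le8^kC_*s^k .
\end{equation}

Let $D\in\mathcal A$ and $\ell=\ell(D)$, so that $\ell\ge r$. If $\ell<r/\eta^2$, then $\#D\le C_\eps$. Otherwise $D^+$ is covered by fewer than $\delta\lambda^{-k}$ sets of diameter at most $\lambda\ell$, and hence $\#D^+\le\delta\mathcal N(\beta)(\ell/r)^k$. The set $D\setminus D^+$ splits into at most $C_\eps$ sets of diameter at most $\eta^2\ell$, on which $\Theta_y(\eta\ell)<\beta-\eta$. So $\#(D\setminus D^+)\le C_\eps\mathcal N(\beta-\eta)(\ell/r)^k$. Summing with \eqref{eq:content} gives
\[
\mathcal N(\beta)\le\tfrac12\mathcal N(\beta)+C_\eps\big(1+\mathcal N(\beta-\eta)\big).
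\]
Since $|\Theta|\le C$, we have $\mathcal N(\beta)=0$ for $\beta<-C$. A bounded number of iterations gives $\mathcal N(C)\le C_\eps$. Covering $B_s(y)\cap B_2(p)$ by boundedly many sets of diameter at most $\min\{s,\eta\}$ proves \eqref{eq:count}.
\end{proof}

\subsection{Proof of Main Theorem: Rectifiability}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
For $k=0$, each set $\cS^0_\eps\cap B_1(p)$ is finite, and Theorem \ref{thm:weiss} gives the statement on blow-ups. Let $k\ge1$.

By (F3), the closure of $\cS^k_{2\eps}\cap B_1(p)$ lies in $\cS^k_\eps$. It has finite $\cH^k$-measure by part 1. By Egorov's theorem, it suffices to treat a compact set $K\subset\cS^k_\eps\cap B_2(p)$ on which $\Theta_x(t)\to\Theta_x(0^+)$ uniformly. Put $\nu=\cH^k|_K$ and take cubes on $K$. By part 1, $\nu(D)\le C_\eps\ell(D)^k$ for every cube.

\emph{Step 1: lower density.} Fix $B\ge16$ and $\tau\in(0,1)$. Let $A=C_\eps B$, with $C_\eps$ large, and let $\eta\le\eta_0$ be as in Proposition \ref{prop:entropy}(ii). Choose a generation of cubes whose size $s$ is so small that every point of $K$ is $\eta$-pinched on $[a,4s/\eta]$ for all small $a>0$. Call these the \emph{top cubes}. By \eqref{eq:count} there are at most $C_\eps s^{-k}$ of them.

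Call a cube of this or a later generation \emph{light} if $\nu(D)<\ell(D)^k/B$. Apply Proposition \ref{prop:pack} to the maximal light cubes in each top cube. It shows that the union of all light cubes has $\nu$-measure at most $C_\eps/B$. Let $K'$ be the complement of this union. The lower $k$-density of $\nu$ is positive at every point of $K'$.

\emph{Step 2: absence of holes.} Fix a top cube $D_0$ that is not light, and a large integer $m$. Let $\mathcal A$ be the family of maximal cubes in $D_0$ that are light or have generation $m$. Put $\mu=\sum_{D\in\mathcal A}(\ell(D)/8)^k\delta_{x_D}$.

The upper bound in \eqref{eq:ahl} follows from Proposition \ref{prop:pack}. For the lower bound, note that a strict ancestor $D'\subset D_0$ of a member of $\mathcal A$ is not light. Hence $\mu(D')\ge c_\eps\nu(D')\ge c_\eps\ell(D')^k/B$. So Proposition \ref{prop:entropy}(ii) applies. As the atoms lie in $K$,
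\[
\sum_{D\in\mathcal A}\nu(D)\int_{\ell(D)}^sN^\tau_K(x_D,t)\frac{dt}t\le C_{A,\eps,\tau}s^k .
\]
A point $y\in K'\cap D_0$ lies in a cube $D\in\mathcal A$ of generation $m$. For $t\ge2\ell(D)/\tau$ we have $N_K^{2\tau}(y,t)\le N^\tau_K(x_D,t)$. Letting $m\to\infty$, we obtain
\[
\int_{K'\cap D_0}\int_0^sN_K^{2\tau}(y,t)\frac{dt}t\,d\nu(y)<\infty .
\]
Now let $B\to\infty$ and $\tau\to0$ along sequences. We conclude that $\nu$-almost every $y$ has positive lower density and satisfies
\begin{equation}\label{eq:full}
\int_0^1N^\tau_K(y,t)\frac{dt}t<\infty\qquad\text{for every }\tau>0 .
\end{equation}

\emph{Step 3: tangents.} Fix such a point $y$, and consider any blow-up at $y$ along radii $t_i\to0$. After passing to a subsequence, the rescaled copies of $K$ converge to a closed set $K_\infty$. By the uniform convergence of $\Theta$, every point of $K_\infty$ is a vertex. So $K_\infty$ lies in the spine $\R^j$, and $j\le k$ because $y\in\cS^k_\eps$.

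For any $R,\tau>0$ and all large $i$, \eqref{eq:full} provides $t\in[Rt_i,2Rt_i]$ such that $K$ is $\tau$-full at $(y,t)$. Hence $K_\infty$ contains an isometric copy of the $R$-ball of $\R^k$, centered at the base point, for every $R$. It follows that $j=k$ and $K_\infty=\R^k$. Thus every blow-up at $y$ is $k$-symmetric, and $K$ satisfies the hypotheses of (F5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
Noncollapsed Ricci limit spaces have no boundary \cite{CC97}. So the singular set of $\Gamma$ lies in $\cS^{n-3}$, by \cite[Proposition 3.9]{BW26}. This gives the first statement.

Let $\tilde\cS$ be the set of points of $\Gamma\cap B_1(p)$ near which $\Gamma$ has no bi-H\"older chart. It is relatively closed. By \cite[Corollary 3.11]{BW26}, there are constants $\eps,t_0\in(0,1/2)$ such that no ball of radius at most $t_0$ centered in $\tilde\cS$ is $(n-2,\eps)$-symmetric. Cover $\tilde\cS$ by at most $C$ balls of radius $t_0$ centered in $\Gamma\cap B_1(p)$, and rescale each to radius $1$. The assumptions (H1) and (H2) are preserved, with controlled constants, and in each ball $\tilde\cS$ now lies in $\cS^{n-3}_\eps$. Theorem \ref{thm:main} gives the remaining statements.
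\end{proof}

{\small
\begin{thebibliography}{GMS15}

\bibitem[ABS19]{ABS19} G. Antonelli, E. Bru\`e and D. Semola. Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces. \emph{Anal. Geom. Metr. Spaces} 7 (2019).

\bibitem[AC81]{AC81} H. W. Alt and L. A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.} 325 (1981).

\bibitem[AH18]{AH18} L. Ambrosio and S. Honda. Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces. \emph{Nonlinear Anal.} 177 (2018).

\bibitem[Bat22]{Bat22} D. Bate. Characterising rectifiable metric spaces using tangent spaces. \emph{Invent. Math.} 230 (2022).

\bibitem[BW26]{BW26} A. Bellati and K.-H. Wang. Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces. arXiv:2610.20986.

\bibitem[CC96]{CC96} J. Cheeger and T. H. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996).

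\bibitem[CC97]{CC97} J. Cheeger and T. H. Colding. On the structure of spaces with Ricci curvature bounded below. I. \emph{J. Differential Geom.} 46 (1997).

\bibitem[Chr90]{Chr90} M. Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.} 60/61 (1990).

\bibitem[CJN21]{CJN21} J. Cheeger, W. Jiang and A. Naber. Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below. \emph{Ann. of Math.} 193 (2021).

\bibitem[CN13]{CN13} J. Cheeger and A. Naber. Lower bounds on Ricci curvature and quantitative behavior of singular sets. \emph{Invent. Math.} 191 (2013).

\bibitem[Cos85]{Cos85} M. H. M. Costa. A new entropy power inequality. \emph{IEEE Trans. Inform. Theory} 31 (1985).

\bibitem[CZZ22]{CZZ22} C.-K. Chan, H.-C. Zhang and X.-P. Zhu. One-phase free boundary problems on RCD metric measure spaces. arXiv:2112.06962.

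\bibitem[DPG16]{DPG16} G. De Philippis and N. Gigli. From volume cone to metric cone in the nonsmooth setting. \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem[DS93]{DS93} G. David and S. Semmes. \emph{Analysis of and on uniformly rectifiable sets}. Amer. Math. Soc., 1993.

\bibitem[EE19]{EE19} N. Edelen and M. Engelstein. Quantitative stratification for some free-boundary problems. \emph{Trans. Amer. Math. Soc.} 371 (2019).

\bibitem[FMS25]{FMS25} F. Fiorani, A. Mondino and D. Semola. Monotonicity formula and stratification of the singular set of perimeter minimizers in RCD spaces. arXiv:2307.06205.

\bibitem[GMS15]{GMS15} N. Gigli, A. Mondino and G. Savar\'e. Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. \emph{Proc. Lond. Math. Soc.} 111 (2015).

\bibitem[GSV05]{GSV05} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51 (2005).

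\bibitem[Hon11]{Hon11} S. Honda. Ricci curvature and convergence of Lipschitz functions. \emph{Comm. Anal. Geom.} 19 (2011).

\bibitem[NV17]{NV17} A. Naber and D. Valtorta. Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps. \emph{Ann. of Math.} 185 (2017).

\bibitem[RZ26]{RZ26} P. Reiser and M. Zarei. Local topology of Riemannian manifolds with lower intermediate Ricci curvature bounds. arXiv:2609.10268.

\bibitem[She93]{She93} Z. Shen. On complete manifolds of nonnegative $k$th-Ricci curvature. \emph{Trans. Amer. Math. Soc.} 338 (1993).

\bibitem[Wan26]{Wan26} K.-H. Wang. Dimension bound of singular set of one-phase free boundary problems in spaces with two-sided Ricci bound. arXiv:2604.13324.

\bibitem[Wei99]{Wei99} G. S. Weiss. Partial regularity for a minimum problem with free boundary. \emph{J. Geom. Anal.} 9 (1999).

\bibitem[Wu87]{Wu87} H. Wu. Manifolds of partially positive curvature. \emph{Indiana Univ. Math. J.} 36 (1987).

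\bibitem[WV11]{WV11} Y. Wu and S. Verd\'u. MMSE dimension. \emph{IEEE Trans. Inform. Theory} 57 (2011).

\end{thebibliography}
}

\end{document}
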